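\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\K}{\mathscr K}
\newcommand{\Lk}{\mathscr L}

\title[Knot spectra of Lorenz-like templates]{Knot Spectra of Lorenz-like Templates and the Birman--Kofman Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all inclusions among the sets of knots, and among the sets of links, carried by the Lorenz-like templates $L(0,a)$. For $a,b\geq0$, every knot carried by $L(0,a)$ is carried by $L(0,b)$ if and only if $a-b$ is a nonnegative even integer, or $b=1$ and $a\geq3$. The answer for links is the same.

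The main step disproves, for knots, the Birman--Kofman conjecture that horseshoe links are Lorenz links. The earlier counterexamples, due to de Paiva and He, have at least three components. For each $m\geq8$ we construct infinitely many hyperbolic horseshoe knots of braid index $m$ which are not Lorenz knots. The obstruction is a formula for the Burau trace of a minimal braid of a Lorenz knot.
\end{abstract}

\maketitle

\section{Introduction}

Birman and Williams showed that the periodic orbits of a chaotic three-dimensional flow can be studied on a template, a branched surface with a semiflow \cite{BW,GHS}. The two basic examples are the Lorenz template and the template of the suspended Smale horseshoe \cite{HW}. Both belong to the family of Lorenz-like templates $L(0,a)$, in which one strip of the Lorenz template receives $a$ half twists. The Lorenz template is $L(0,0)$ and the horseshoe template is $L(0,1)$.

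Write $\Lk_a$ for the set of link types carried by $L(0,a)$ and $\K_a$ for the set of knot types among them. We call these the \emph{link spectrum} and the \emph{knot spectrum}. We consider the following problem.

\medskip
\noindent\emph{For which $a$ and $b$ is the spectrum of $L(0,a)$ contained in that of $L(0,b)$?}
\medskip

For $a<0$, Ghrist proved that $L(0,a)$ carries all links \cite{Ghrist}, so the problem concerns $a,b\geq0$. Sullivan found the inclusions $\Lk_{a+2}\subseteq\Lk_a$ \cite{Sullivan}. Holmes and Williams found Lorenz torus knots outside $\K_1$ \cite{HW}, and de Paiva and Liu added hyperbolic and satellite examples \cite{dPL}. In the opposite direction, Birman and Kofman conjectured that $\Lk_1\subseteq\Lk_0$; see \cite{Kofman}.

The closest earlier work is that of de Paiva and He \cite{dPH}, who compared every $\Lk_a$ with $\Lk_1$. They proved that $\Lk_4\subseteq\Lk_1$, and they disproved the conjecture for links. Their counterexamples have at least three components and are detected by linking numbers. They left open the question of whether every horseshoe \emph{knot} is a Lorenz knot.

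Our main result treats all pairs $(a,b)$, for knots as well as links.

\begin{theorem}\label{thm:main}
For integers $a,b\geq0$, the following are equivalent:
\begin{enumerate}
\item $\Lk_a\subseteq\Lk_b$;
\item $\K_a\subseteq\K_b$;
\item $a-b$ is a nonnegative even integer, or $b=1$ and $a\geq3$.
\end{enumerate}
\end{theorem}

Thus the knot spectra are pairwise distinct, and all inclusions among them follow from
\[
\K_0\supsetneq\K_2\supsetneq\K_4\supsetneq\cdots,
\qquad
\K_1\supsetneq\K_3\supsetneq\K_5\supsetneq\cdots,
\qquad
\K_1\supsetneq\K_4 .
\]
The implication (3)$\Rightarrow$(1) is due to Sullivan and to de Paiva and He. The main theorem of \cite{dPH} is the equivalence of (1) and (3) when $a=1$ or $b=1$. What we prove is that there are no further inclusions, even for knots.

The hard case is that of $a$ odd and $b$ even. Let $P_r=\sigma_1\cdots\sigma_{r-1}$, and let $\Delta$ be the positive half twist on $m$ strands.

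\begin{theorem}\label{thm:knots}
Let $m\geq8$ and $j\geq1$. The closure $K_{m,j}$ of the $m$-strand braid
\[
P_2\,P_{m-2}\,P_{m-1}^{\lfloor m/2\rfloor-1}\,P_m^{\lceil m/2\rceil-1}\,\Delta^{2j+1}
\]
is a knot of braid index $m$ which lies in $\K_{2j+1}\subseteq\K_1$. No Lorenz knot has both the braid index and the Alexander polynomial of $K_{m,j}$. In particular, $K_{m,j}$ is a horseshoe knot which is not a Lorenz knot.

The knots $K_{m,j}$ are pairwise distinct, and they are hyperbolic for $j\geq3$.
\end{theorem}

The first example is the closure of $P_2P_6P_7^3P_8^3\Delta^3$, a knot of braid index $8$ and genus $61$. Since the obstruction uses only the braid index and the Alexander polynomial, it does not depend on conventions about orientations or mirror images.

As in \cite{dPL,dPH}, the final contradiction comes from counting crossings in a minimal positive braid. The new ingredient, which takes the place of linking numbers, is a closed formula for the Burau trace of such a braid (Proposition~\ref{prop:trace}). The low-order terms of the Alexander polynomial determine the low-order terms of this trace. These force any Lorenz presentation of $K_{m,j}$ to contain certain twists, and the presentation then has too many crossings.

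The trace formula is a weighted count of fixed points, in the spirit of the classical relations between Alexander polynomials, Burau traces and periodic orbits \cite{Franks,Matsuoka}. We prove it directly. Other computations of Alexander polynomials of Lorenz knots appear in \cite{Dehornoy,KMP}.

Section~\ref{sec:background} collects the results we quote, and Section~\ref{sec:trace} proves the trace formula. Theorem~\ref{thm:knots} is proved in Section~\ref{sec:knots} and Theorem~\ref{thm:main} in Section~\ref{sec:comparison}.

\section{Background and notation}\label{sec:background}

Braids are read from top to bottom, and positions are numbered from left to right. We write $c(\beta)$ for the number of crossings of a positive braid. Let $\Delta_r$ be the positive half twist on the first $r$ strands and put $\tau_r=\Delta_r^2$, with $\tau_0=\tau_1=1$. In $B_m$ we write $\Delta=\Delta_m$ and $\overline\beta=\Delta\beta\Delta^{-1}$. The braid $\overline\beta$ is obtained from $\beta$ by replacing each $\sigma_i$ with $\sigma_{m-i}$.

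\subsection{Braid descriptions of the spectra}

We use the conventions of \cite{dPH} for links carried by a template. Set
\[
\mathcal T_m=\{P_2^{s_2}P_3^{s_3}\cdots P_m^{s_m}: s_2,\ldots,s_m\geq0\}\subset B_m .
\]
We need the following three known results. The first is due to Birman and Kofman \cite{BK} for $a=0$, and to de Paiva, Hui and Rodr\'iguez Migueles \cite{dPHR} in general. We use the form given in \cite[Section~2.3]{dPH}.

\begin{theorem}\label{thm:T}
For $a\geq0$, a knot lies in $\K_a$ if and only if it is the closure of $T\Delta^a$ for some $m\geq1$ and $T\in\mathcal T_m$.
\end{theorem}

The second is the description of Lorenz knots by $V$-braids. It goes back to \cite{BW,BK}; see \cite[Theorem~3.9]{dP}.

\begin{theorem}\label{thm:V}
A nontrivial knot is a Lorenz knot if and only if it is the closure of $T_1\overline{T_2}\,\Delta^2$ for some $m\geq2$ and $T_1,T_2\in\mathcal T_m$.
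\end{theorem}

\begin{theorem}[\cite{Sullivan}, {\cite[Theorem~4.1]{dPH}}]\label{thm:inclusions}
We have $\Lk_{a+2}\subseteq\Lk_a$ for all $a\geq0$, and $\Lk_4\subseteq\Lk_1$.
\end{theorem}

\subsection{The Burau representation}

Let $B_m$ act on the left on the free $\mathbb Z[t^{\pm1}]$-module with basis $f_1,\ldots,f_m$ by
\[
\sigma_if_i=tf_{i+1},\qquad \sigma_if_{i+1}=f_i+(1-t)f_{i+1},
\]
the other basis vectors being fixed. Put $e_l=f_1+\cdots+f_l$ and $e_0=0$. The vector $e_m$ is invariant. The reduced Burau matrix $B(\beta)$ describes the action on the quotient by $e_m$ in the basis $e_1,\ldots,e_{m-1}$. It has entries in $\mathbb Z[t]$ when $\beta$ is positive, and $B(\Delta^2)=t^mI$. We write
\[
F(\beta)=-\tr B(\beta).
\]

Suppose that a knot $K$ is the closure of $\gamma\Delta^{2j}$, where $\gamma\in B_m$ is positive and $j\geq1$. Then $K$ has braid index $m$ \cite[Corollary~2.4]{FW}. It is fibred \cite{Stallings}, and its Alexander polynomial $A_K$, normalised to be a polynomial with constant term $1$, has degree
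\begin{equation}\label{eq:genus}
2g(K)=c(\gamma\Delta^{2j})-m+1 .
\end{equation}
Put $D_K(t)=(1+t+\cdots+t^{m-1})A_K(t)$. Burau's formula \cite[Theorem~3.11]{Birman} gives $D_K=\det(I-t^{jm}B(\gamma))$, that is,
\begin{equation}\label{eq:D}
D_K=1+t^{jm}F(\gamma)+\sum_{i\geq2}(-t^{jm})^i\tr\Lambda^iB(\gamma).
\end{equation}
In particular, if the lowest term of $F(\gamma)$ is $\pm t^e$ with $e<m$, then the lowest nonconstant term of $D_K$ is $\pm t^{jm+e}$, with the same sign.

\section{A trace formula for Lorenz and horseshoe braids}\label{sec:trace}

We first rewrite the braids in $\mathcal T_m$ by attaching a weight to each strand. We then express their Burau matrices and traces in terms of the weights.

\subsection{Weights}

For a permutation $\pi$, let $\Pi_\pi$ be the positive braid which joins top position $i$ to bottom position $\pi(i)$ and in which any two strands cross at most once.

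\begin{definition}
A pair $(x,\pi)$ is \emph{admissible} if $x_1\geq\cdots\geq x_m\geq0$ are integers and $\pi(i)<\pi(i+1)$ whenever $x_i=x_{i+1}$. We call $x_i$ the \emph{weight} of the strand starting in position $i$. Put
\[
X_n=\{i:x_i\geq n\},\qquad \xi_n=|X_1|+\cdots+|X_n|,\qquad M=\max_i x_i,
\]
with $\xi_0=0$, and define
\[
T(x,\pi)=\tau_{|X_1|}\cdots\tau_{|X_M|}\,\Pi_\pi .
\]
\end{definition}

\begin{lemma}\label{lem:weights}
Every braid in $\mathcal T_m$ equals $T(x,\pi)$ for an admissible pair, found as follows. Start with all weights zero and read the factors in order. At each factor $P_r$, add one to the weight of the strand currently in position $1$, and move that strand to position $r$.
\end{lemma}

\begin{proof}
Adding a trivial strand of weight zero on the right preserves admissibility. It therefore suffices to multiply an admissible $T(x,\pi)\in B_r$ on the right by $P_r$.

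The braids $J_i=\tau_i\tau_{i-1}^{-1}=\sigma_{i-1}\cdots\sigma_1\sigma_1\cdots\sigma_{i-1}$ commute, and $T(x,\pi)=\prod_iJ_i^{x_i}\cdot\Pi_\pi$. Let $p=\pi^{-1}(1)$. Write $\Pi_\pi=\sigma_{p-1}\cdots\sigma_1\Pi'$, where $\Pi'$ involves only positions $2,\ldots,r$. Then $\Pi'P_r=P_r\Pi''$, where $\Pi''$ is $\Pi'$ shifted one position to the left. Hence
\[
\Pi_\pi P_r=J_p\,\sigma_p\cdots\sigma_{r-1}\Pi''=J_p\Pi_{\pi'},
\qquad \pi'\equiv\pi-1\pmod r .
\]
This is the stated rule. Admissibility means that $\pi(i)-rx_i$ is strictly increasing in $i$. The rule lowers each of these numbers by one, so it preserves admissibility.
\end{proof}

Lowering all weights by one removes a central factor $\Delta^2$. We may therefore arrange that the smallest weight is zero.

\subsection{The Burau matrix}

A set of strands is a \emph{top segment} if it occupies the first few positions at the top of the braid. \emph{Bottom segments} are defined in the same way. The empty set and the full set are allowed.

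\begin{lemma}\label{lem:matrix}
Let $H=T(x,\pi)\Delta$ with $(x,\pi)$ admissible, and let $Z$ be a bottom segment of $H$. Then $\phi_n(Z)=X_{n+1}\cup(X_n\setminus Z)$ is a top segment, and modulo $e_m$,
\begin{equation}\label{eq:matrix}
He_{|Z|}=\sum_{n=0}^M\Bigl(t^{\xi_{n+1}+m-|Z|}\,e_{|X_{n+1}|}
-t^{\xi_n+m-|Z\setminus X_{n+1}|}\,e_{|\phi_n(Z)|}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For a set $U$ of positions put $e_U=\sum_{l\in U}t^{\#\{l'<l:\ l'\notin U\}}f_l$. If $i\in U$ or $i+1\notin U$, then $\sigma_ie_U=e_{U'}$, where $U'$ is obtained from $U$ by exchanging $i$ and $i+1$. Applying this from the bottom of $\Pi_\pi$ upwards gives
\[
\Pi_\pi e_l=e_U,\qquad U=\pi^{-1}\{1,\ldots,l\}.
\]
In particular $\Delta_re_l=t^{r-l}(e_r-e_{r-l})$ for $l\leq r$, and so
\begin{equation}\label{eq:twist}
\tau_re_l=t^re_l+(t^{-l}-1)t^re_r\quad(l\leq r),
\qquad \tau_re_l=e_l\quad(l\geq r).
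\end{equation}
Write $r_n=|X_n|$ and $\tau=\tau_{r_1}\cdots\tau_{r_M}$. Applying these commuting twists in decreasing order of size, we find
\[
\tau e_l=t^{\xi_n}e_l+(t^{-l}-1)\sum_{i=1}^nt^{\xi_i}e_{r_i}
\qquad(r_{n+1}\leq l\leq r_n).
\]

By admissibility, $U_n=X_{n+1}\cup(X_n\cap U)$ is a top segment. Grouping the elements of $U$ by weight gives
\[
e_U=\sum_{n=0}^Mt^{|X_{n+1}\setminus U|}\bigl(e_{|U_n|}-e_{r_{n+1}}\bigr).
\]
Consequently
\begin{align*}
\tau e_U={}&\sum_{n=0}^Mt^{\xi_n+|X_{n+1}\setminus U|}\bigl(e_{|U_n|}-e_{r_{n+1}}\bigr)\\
&+\sum_{n=0}^M\bigl(t^{-|X_n\cap U|}-t^{-|X_{n+1}\cap U|}\bigr)\sum_{i=1}^nt^{\xi_i}e_{r_i}.
\end{align*}
The second line telescopes to $\sum_{i=1}^M(t^{\xi_{i-1}+|X_i\setminus U|}-t^{\xi_i})e_{r_i}$. Hence
\[
T(x,\pi)e_l=\sum_{n=0}^M\bigl(t^{\xi_n+|X_{n+1}\setminus U|}e_{|U_n|}-t^{\xi_{n+1}}e_{r_{n+1}}\bigr).
\]
Finally, $\Delta e_{|Z|}=-t^{m-|Z|}e_{m-|Z|}$ modulo $e_m$. For $l=m-|Z|$, the set $U$ is the complement of $Z$. This gives \eqref{eq:matrix}.
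\end{proof}

\subsection{Traces}

When the closure of a braid is a knot, we relabel its strands by $\mathbb Z/m$, so that strand $i$ ends in the position where strand $i+1$ starts. From now on, weights and the sets $X_n$ refer to these labels. The number of \emph{runs} of $W\subseteq\mathbb Z/m$ is the number of $i\notin W$ with $i+1\in W$.

\begin{definition}
A \emph{$V$-core} is a braid $\gamma=T(x,\pi_1)\,\overline{T(y,\pi_2)}$ on $m\geq2$ strands whose closure is a knot, where both pairs are admissible and $\min x=\min y=0$.
\end{definition}

By Theorem~\ref{thm:V} and Lemma~\ref{lem:weights}, every nontrivial Lorenz knot is the closure of $\gamma\Delta^{2j}$ with $\gamma$ a $V$-core and $j\geq1$. We have
\[
\gamma\Delta^2=H_1H_2,\qquad H_1=T(x,\pi_1)\Delta,\qquad H_2=T(y,\pi_2)\Delta .
\]
Strand $i$ has a weight $x_i$ in $H_1$ and a weight $y_i$ in $H_2$. Define $Y_s,\eta_s,N$ from $y$ as $X_n,\xi_n,M$ were defined from $x$. Since $H_1H_2$ is conjugate to $H_2H_1$, we may assume that $|X_1|\geq|Y_1|$ whenever convenient. The weights are not all zero, since the closure is a knot.

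For $n,s\geq0$, consider the cyclic sequence of length $2m$
\[
S(n,s):\qquad \ldots,\ x_i-n,\ \ s-y_i,\ \ x_{i+1}-n,\ \ s-y_{i+1},\ \ldots
\]
It is not identically zero. Let $u(n,s)$ be the number of times a positive entry is followed by a negative entry once the zeros are deleted. Put
\begin{align*}
p(n,s)&=\#\{i: x_{i+1}>n\text{ or }y_i<s\},\\
q(n,s)&=\#\{i: x_i<n\text{ or }y_i>s\}.
\end{align*}

\begin{proposition}\label{prop:trace}
\textup{(a)} Suppose that $H=T(x,\pi)\Delta$ closes to a knot and that $x$ is not constant. For each $n$ there is a unique set $W_n\subseteq\mathbb Z/m$ such that
\[
i\in W_n\iff x_i>n,\ \text{ or }\ x_i=n\text{ and }i+1\notin W_n .
\]
If $h_n$ is its number of runs, then
\[
F(H)=t^{m+\xi_M}+\sum_{n=0}^Mt^{m+\xi_n}(t^{-h_n}-1).
\]

\textup{(b)} For every $V$-core $\gamma$,
\begin{equation}\label{eq:trace}
F(\gamma)=t^{m+\xi_M+\eta_N}+\sum_{n=0}^M\sum_{s=0}^Nt^{\xi_n+\eta_s}
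\bigl(t^{p(n,s)}+t^{q(n,s)}-t^{u(n,s)}-t^m\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Regard $e_0,\ldots,e_m$ as independent symbols, and let $\widetilde H$ be the operator defined by the right side of \eqref{eq:matrix} for all $m+1$ bottom segments. Then
\[
\widetilde He_m=0,\qquad \widetilde He_0=t^{m+\xi_M}e_0-t^me_m .
\]
So $\widetilde H$ preserves the span of $e_0$ and $e_m$, and it induces $B(H)$ on the quotient. It follows that
\[
\tr B(H)=\tr\widetilde H-t^{m+\xi_M},\qquad
\tr B(H_1H_2)=\tr\widetilde H_1\widetilde H_2-t^{2m+\xi_M+\eta_N}.
\]
Each term of \eqref{eq:matrix} is given by a map from bottom segments to top segments, either the constant map $X_{n+1}$ or $\phi_n$. A top segment $W$ occupies the same positions as the bottom segment $W-1=\{i:i+1\in W\}$. The traces are therefore sums over fixed points of these maps.

(a) The constant map contributes $t^{m+\xi_n}$. The equation $W=\phi_n(W-1)$ is the condition defining $W_n$. It decides outright whether $i\in W$ when $x_i\neq n$, and otherwise decides this from whether $i+1\in W$. Hence it has a unique solution, which is reached by iteration from any set. Starting from a top segment shows that $W_n$ is a top segment. Since $|(W_n-1)\setminus X_{n+1}|=h_n$, its contribution is $-t^{m+\xi_n-h_n}$.

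(b) We sum over pairs $(W,Z)$ of top segments of $H_1$ and $H_2$ such that $W$ is $X_{n+1}$ or $\phi_n(Z)$, and $Z$ is $Y_{s+1}$ or
\[
\psi_s(W-1)=Y_{s+1}\cup\bigl(Y_s\setminus(W-1)\bigr).
\]
Each of the four choices has exactly one solution. We list the contributions after dividing by $t^{m+\xi_n+\eta_s}$.

The choice $W=X_{n+1}$, $Z=Y_{s+1}$ gives $t^m$.

The choice $W=\phi_n(Z)$, $Z=Y_{s+1}$ gives $-t^e$, where
\[
e=m+|Z\cap X_{n+1}|-|W|=m-|X_n\setminus Z|=q(n,s).
\]
In the same way, $W=X_{n+1}$, $Z=\psi_s(W-1)$ gives $-t^{p(n,s)}$.

For the last choice, give each zero of $S(n,s)$ the sign of the next nonzero entry. The equations say that $i\in W$ exactly when $x_i-n$ has sign $+$, and that $i\in Z$ exactly when $s-y_i$ has sign $-$. As in (a), these sets are segments. The contribution is $t^e$, where
\[
e=m-|Z\setminus X_{n+1}|-|(W-1)\setminus Y_{s+1}| .
\]
Here $|Z\setminus X_{n+1}|$ counts the entries $s-y_i$ of sign $-$ which are preceded by $-$. Likewise, $|(W-1)\setminus Y_{s+1}|$ counts those of sign $+$ which are followed by $+$. The remaining entries $s-y_i$ correspond bijectively to the changes from $+$ to $-$, so $e=u(n,s)$.

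Since $F(\gamma)=-t^{-m}\tr B(H_1H_2)$, formula \eqref{eq:trace} follows.
\end{proof}

\begin{lemma}\label{lem:lowest}
Let $\gamma$ be a $V$-core with $|X_1|\geq|Y_1|$. Exactly one of the following holds.
\begin{enumerate}
\item $u(0,0)<|Y_1|$, and the lowest term of $F(\gamma)$ is $-t^{u(0,0)}$.
\item $u(0,s)=q(0,s)=|Y_{s+1}|$ for all $s$, and the lowest term of $F(\gamma)$ is $+t^{|X_1|}$.
\end{enumerate}
In both cases the lowest term has degree less than $m$.
\end{lemma}

\begin{proof}
We have $p(0,s)\geq p(0,0)=|X_1|$. Also $q(0,s)=|Y_{s+1}|$ is the number of negative entries of $S(0,s)$, so $u(0,0)\leq|Y_1|$. If this inequality is strict, every monomial in \eqref{eq:trace} other than $-t^{u(0,0)}$ has degree at least $|Y_1|$. This gives (1).

Otherwise, successive negative entries of $S(0,0)$ are separated by positive entries. Raising $s$ removes negative entries and keeps the positive ones, so $u(0,s)=q(0,s)$ for all $s$. The terms with $n=0$ then sum to $t^{|X_1|}$ plus terms of higher degree.

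For $n\geq1$ we have $\xi_n+\eta_s\geq|X_1|$, with equality only for $(n,s)=(1,0)$. The bracket for $(1,0)$ has no constant term. Indeed $q(1,0)>0$, while $p(1,0)$ and $u(1,0)$ each vanish exactly when $X_2=\emptyset$. This gives (2). Finally, $|X_1|<m$ because $\min x=0$.
\end{proof}

\section{Horseshoe knots which are not Lorenz knots}\label{sec:knots}

Throughout this section,
\[
m\geq8,\qquad k=\lfloor m/2\rfloor,\qquad \ell=\lceil m/2\rceil,\qquad
H_m=P_2P_{m-2}P_{m-1}^{k-1}P_m^{\ell-1}\Delta .
\]
Thus $K_{m,j}$ is the closure of $H_m\Delta^{2j}$. We compute the trace of $H_m$ and then show that any $V$-core with the same low-order terms has more crossings.

\subsection{The examples}

\begin{lemma}\label{lem:example}
The closure of $H_m$ is a knot, all entries of $B(H_m)$ are divisible by $t^{m-2}$, and
\begin{align*}
c(H_m)&=(m-1)(m-2)+k^2+\ell^2-1,\\
F(H_m)&=t^{m-1}-t^m+t^{m-1+\ell}-t^{2m-2}+t^{2m-1}.
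\end{align*}
\end{lemma}

\begin{proof}
Name the strands temporarily by their top positions. Lemma~\ref{lem:weights} gives the weights $(2,2,1,\ldots,1,0,0)$. After the final half twist, the strands appear in the order
\[
2,\quad m-2,m-3,\ldots,k+1,\quad m,\quad k,k-1,\ldots,3,\quad 1,\quad m-1 .
\]
The permutation is therefore the $m$-cycle
\[
m-1\to m\to\ell\to\cdots\to4\to m-3\to3\to m-2\to2\to1\to m-1 .
\]
Adding the lengths of the factors gives $c(H_m)=(m-1)^2-k+\binom m2$. This equals the stated value, since $\binom m2=k^2+\ell^2-\ell$.

With cyclic labels, the weights are
\[
x_0=x_1=0,\qquad x_2=\cdots=x_{m-3}=1,\qquad x_{m-2}=x_{m-1}=2 .
\]
Hence $\xi_1=m-2$ and $\xi_2=m$, and every exponent in \eqref{eq:matrix} is at least $m-2$. The set $W_0$ is the complement of $\{1\}$, and $W_2=\{m-1\}$. The set $W_1$ consists of $m-1$, $m-2$ and those of $m-4,m-6,\ldots$ which are at least $2$. So $(h_0,h_1,h_2)=(1,k-1,1)$, and Proposition~\ref{prop:trace}(a) gives $F(H_m)$.
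\end{proof}

\subsection{Lorenz braids with the same low-order terms}

In this subsection and the next, $\gamma\in B_m$ is a $V$-core such that
\begin{equation}\label{eq:hyp}
|X_1|\geq|Y_1|,\qquad F(\gamma)\equiv F(H_m)\pmod{t^{2m-1}} .
\end{equation}
The lowest term of $F(\gamma)$ is $+t^{m-1}$, so case (2) of Lemma~\ref{lem:lowest} holds and $|X_1|=m-1$. Choose the labels so that $x_0=0$ and $x_i\geq1$ for $i\neq0$. The entries $-y_{-1},0,-y_0$ are consecutive in $S(0,0)$, so at most one of $y_{-1}$ and $y_0$ is positive. Put
\[
y^*=\max(y_{-1},y_0),\qquad
\varepsilon=\begin{cases}1,&y^*=0,\\0,&y^*>0.\end{cases}
\]

\begin{lemma}\label{lem:two}
One of the following holds.
\begin{enumerate}
\item[(I)] $|X_2|=\ell$, $|X_3|\geq k$ and $u(2,0)=k-1$.
\item[(II)] $|Y_1|=\ell-\varepsilon$ and $u(1,1)=k-1+\varepsilon$. Moreover, $|Y_2|\geq k-1$ if $y^*=1$, and $|Y_2|\geq k$ if $y^*\neq1$.
\end{enumerate}
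\end{lemma}

\begin{proof}
We reduce \eqref{eq:trace} modulo $t^{2m-1}$. We have $p(0,s)=m-1$ for $s\leq y_{-1}$ and $p(0,s)=m$ otherwise. By Lemma~\ref{lem:lowest}, the terms with $n=0$ therefore sum to
\begin{equation}\label{eq:row}
\sum_{s=0}^{y_{-1}}t^{\eta_s}(t^{m-1}-t^m).
\end{equation}

Now let $n\geq1$, so that $\xi_n\geq m-1$. The terms involving $t^m$ vanish modulo $t^{2m-1}$, as does the first term of \eqref{eq:trace}. We also have
\[
p(n,s)\geq m-|Y_s|,\qquad q(n,s)\geq m-|X_n|,\qquad u(n,s)\geq m-|X_n|-|Y_s| .
\]
The last inequality holds because each $i\notin X_n\cup Y_s$ gives a negative entry of $S(n,s)$ followed by a positive one. Thus the $p$-terms with $s\geq1$, the $q$-terms with $n\geq2$, and the $u$-terms with both $n\geq2$ and $s\geq1$ all vanish. The surviving exponents are
\[
p(n,0)=|X_{n+1}|,\qquad u(n,0),\qquad q(1,s)=|Y_{s+1}\cup\{0\}|,\qquad u(1,s).
\]

Put $w_s=|Y_{s+1}\setminus\{-1,0\}|+1$. Then $q(1,s)=w_s$ for $s\geq y_{-1}$, and $q(1,s)=w_s+1=|Y_{s+1}|+1$ for $s<y_{-1}$. In the latter case, adding the summand of \eqref{eq:row} with index $s+1$ lowers the exponent $q(1,s)$ to $w_s$. We now subtract $t^{m-1}-t^m$ from both sides of the congruence in \eqref{eq:hyp} and divide by $t^{m-1}$. The result, modulo $t^m$, is
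\begin{align*}
t^\ell-t^{m-1}\equiv t^{u(1,0)}
&-\sum_{n=1}^Mt^{\xi_n-\xi_1}\bigl(t^{u(n,0)}-t^{|X_{n+1}|}\bigr)\\
&-\sum_{s=0}^Nt^{\eta_s}\bigl(t^{u(1,s)}-t^{w_s}\bigr).
\end{align*}

The number $|X_{n+1}|$ counts the positive entries of $S(n,0)$. The number $w_s$ counts the negative entries of $S(1,s)$, provided that $x_0-1$ and an adjacent negative entry are counted as one. Hence $u(n,0)\leq|X_{n+1}|$ and $u(1,s)\leq w_s$. Consider the half-open intervals
\[
I_n=\bigl[\xi_n-\xi_1+u(n,0),\ \xi_{n+1}-\xi_1\bigr),\qquad
J_s=\bigl[\eta_s+u(1,s),\ \eta_s+w_s\bigr),
\]
for $n\geq1$ and $s\geq0$, taken to be empty when $n>M$ or $s>N$. Each family consists of disjoint intervals in increasing order. For the $J_s$ this uses $u(1,s)\geq1$ for $s\geq1$.

The interval $I_n$ is empty exactly when successive positive entries of $S(n,0)$ are separated by negative ones. This property persists as $n$ increases. Similarly, $J_s$ is empty exactly when successive negative entries of $S(1,s)$, counted as above, are separated by positive ones. This property persists as $s$ increases.

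Divide the last congruence by $1-t$. For $0\leq\nu\leq m-1$, the coefficient of $t^\nu$ on the right is
\[
g_\nu=\mathbf 1_{\nu\geq u(1,0)}-\#\{n:\nu\in I_n\}-\#\{s:\nu\in J_s\}.
\]
Comparing with the left side, $g_\nu=1$ for $\ell\leq\nu\leq m-2$, and $g_\nu=0$ for the other values of $\nu$. Both $I_1$ and $J_0$ begin at $u(1,0)<m$. If both were nonempty, then $g_{u(1,0)}=-1$. So either all the $J_s$ are empty or all the $I_n$ are empty.

\emph{Suppose that all the $J_s$ are empty.} The interval $I_1$ ends at $|X_2|\leq m-1$. Since $g_{m-1}=0$, some later interval is nonempty, and hence $I_2$ is nonempty. It begins at $|X_2|+u(2,0)$, and $u(2,0)\geq1$ because $S(2,0)$ has entries of both signs. So $g_\nu$ first becomes $1$ at $|X_2|$ and first returns to $0$ at $|X_2|+u(2,0)$. Therefore $|X_2|=\ell$ and $u(2,0)=m-1-\ell=k-1$. As $I_2$ is nonempty, $|X_3|\geq k$. This is (I).

\emph{Suppose that all the $I_n$ are empty.} The interval $J_0$ ends at $w_0=|Y_1|+\varepsilon\leq m-1$. As before $J_1$ is nonempty, so $w_1>u(1,1)\geq1$. If $\varepsilon=1$, then the entry $x_0-1$ of $S(1,1)$ lies between two positive entries. There is another negative entry since $w_1\geq2$, so $u(1,1)\geq2$. For either value of $\varepsilon$, then, $J_1$ begins at $|Y_1|+u(1,1)>w_0$. Therefore
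\[
|Y_1|+\varepsilon=\ell,\qquad u(1,1)=k-1+\varepsilon,\qquad w_1\geq k+\varepsilon .
\]
Finally, $w_1=|Y_2|+1$ if $y^*\leq1$, and $w_1=|Y_2|$ otherwise. This gives (II).
\end{proof}

\subsection{Counting crossings}

\begin{proposition}\label{prop:count}
If a $V$-core $\gamma$ satisfies \eqref{eq:hyp}, then $c(\gamma)>c(H_m)$.
\end{proposition}

\begin{proof}
Write $\Pi_1=\Pi_{\pi_1}$ and $\Pi_2=\overline{\Pi_{\pi_2}}$. Since $c(\tau_r)=r(r-1)$,
\begin{equation}\label{eq:crossings}
c(\gamma)=\sum_{n\geq1}|X_n|(|X_n|-1)+\sum_{s\geq1}|Y_s|(|Y_s|-1)+c(\Pi_1\Pi_2).
\end{equation}
The term $n=1$ is $(m-1)(m-2)$. The braid $\Pi_1\Pi_2$ induces the same $m$-cycle as $\gamma$, so it contains every generator. Read from left to right, the weights $x_i$ are nonincreasing at the top of $\Pi_1$. The weights $y_i$ are nondecreasing at the top of $\Pi_2$.

\medskip
\noindent\emph{Case \textup{(I)}.} By \eqref{eq:crossings},
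\[
c(\gamma)\geq(m-1)(m-2)+\ell(\ell-1)+k(k-1)+(m-1)=c(H_m).
\]
The inequality is strict if $|Y_1|\geq2$, so assume that $|Y_1|\leq1$.

The positive entries of $S(2,0)$ are those indexed by $X_3$. If $i,i+1\in X_3$ and $y_i=0$, there is no sign change between the corresponding entries. Hence $X_3$ has at least $u(2,0)-|Y_1|\geq k-2\geq2$ runs. So at least two strands leave the first $|X_3|$ positions in $\Pi_1\Pi_2$, and $\sigma_{|X_3|}$ occurs at least twice. The inequality is again strict.

\medskip
\noindent\emph{Case \textup{(II)}.} We count crossings in $\Gamma=\Pi_2\Pi_1$. Strand $i$ of $\Gamma$ is strand $i$ of $\Pi_2$ followed by strand $i+1$ of $\Pi_1$. The strands are ordered by nondecreasing $y_i$ at the top, by nonincreasing $x_{i+1}$ halfway down, and by nondecreasing $y_{i+1}$ at the bottom.

Strand $-1$ is in the last position halfway down. It therefore crosses each strand with $y_i>y_{-1}$ in $\Pi_2$, and each strand with $y_{i+1}>y_0$ in $\Pi_1$. This accounts for $|Y_1|+|Y_{y^*+1}|$ crossings. Let $R$ be the number of remaining crossings of $\Gamma$ plus $|X_2|(|X_2|-1)$. We regard the latter term as a contribution of $2$ from each pair of strands $i,i'$ with $x_{i+1},x_{i'+1}\geq2$. By \eqref{eq:crossings},
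\[
c(\gamma)-c(H_m)\geq R+|Y_1|^2+|Y_2|(|Y_2|-1)+|Y_{y^*+1}|-(k^2+\ell^2-1).
\]
By (II), the right side is at least $R-(k-1)$ if $y^*\geq2$, and at least $R-2(k-1)$ if $y^*=1$. If $y^*=0$, then (II) forces $|Y_1|=|Y_2|=k$ and $\ell=k+1$, and the right side is $R-2k$. It thus suffices to prove that
\begin{equation}\label{eq:goal}
R>2(k-1+\varepsilon).
\end{equation}

Call strand $i$
\begin{itemize}
\item \emph{leaving} if $i\in Y_1$ and $i+1\notin Y_1$;
\item \emph{entering} if $i\notin Y_1$ and $i+1\in Y_1$;
\item \emph{outer} if $i\notin Y_1$ and $i+1\notin Y_1$;
\item \emph{peaked} if $i\in Y_1$, $i+1\in Y_1$ and $x_{i+1}\geq2$.
\end{itemize}
There are equally many leaving and entering strands, say $d\geq1$ of each. Let $v$ be the number of peaked strands. Strand $-1$ is outer if $\varepsilon=1$, and it is leaving or entering if $\varepsilon=0$. Since $m-|Y_1|=k+\varepsilon$, there are $k-d$ outer strands other than $-1$.

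We claim that
\begin{equation}\label{eq:dv}
d+v\geq k-1 .
\end{equation}
Cut $S(1,1)$ at its positive entries. Exactly $u(1,1)=k-1+\varepsilon$ of the resulting pieces contain a negative entry. Each of these contains an entry $1-y_i$, apart from the piece consisting of $x_0-1$ alone when $\varepsilon=1$. If $1-y_i$ is the last such entry in a piece, then $y_i\geq1$, and either $y_{i+1}=0$ or $x_{i+1}\geq2$. So strand $i$ is leaving or peaked. This proves \eqref{eq:dv}.

Now consider pairs of strands, both different from $-1$. A leaving strand and an entering strand change order, so they cross. Next let $i$ be peaked and let $i'$ be entering or outer. Strand $i$ starts to the right of $i'$. If $x_{i'+1}\geq2$, the pair contributes at least $2$ to $R$. Otherwise $i$ is to the left of $i'$ halfway down, so the two strands cross. If $i'$ is outer, they cross a second time. Hence
\begin{align*}
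R&\geq(d+v)(d-1+\varepsilon)+2v(k-d)\\
&\geq(k-1)(d-1)+2v(k-d)+\varepsilon(k-1).
\end{align*}
Since $k-1>2$, the last term takes care of the summand $2\varepsilon$ in \eqref{eq:goal}. It remains to compare $R_0=(k-1)(d-1)+2v(k-d)$ with $2(k-1)$. We use \eqref{eq:dv} and $k\geq4$.

If $d=1$, then $R_0\geq2(k-2)(k-1)>2(k-1)$. If $d=2$, then $R_0\geq(k-1)+2(k-2)>2(k-1)$. If $d\geq3$, then $R_0\geq2(k-1)$, with equality only when $d=3$ and $v=0$. In this last case there is an outer strand other than $-1$, and it takes part in none of the crossings counted so far. It must cross some strand, because $\Gamma$ induces an $m$-cycle. This additional crossing proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:knots}}

\begin{proof}
Let $K=K_{m,j}$. It is a knot by Lemma~\ref{lem:example}, and it lies in $\K_{2j+1}\subseteq\K_1$ by Theorems~\ref{thm:T} and~\ref{thm:inclusions}. Its braid index is $m$. For fixed $m$, the genus \eqref{eq:genus} determines $j$, so these knots are pairwise distinct.

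The entries of $B(H_m)$ are divisible by $t^{m-2}$. Therefore \eqref{eq:D} gives
\begin{equation}\label{eq:DK}
D_K\equiv1+t^{jm}F(H_m)\pmod{t^{jm+2m-1}} .
\end{equation}

Suppose that a Lorenz knot has braid index $m$ and Alexander polynomial $A_K$. It is the closure of $\gamma\Delta^{2j'}$, where $j'\geq1$ and $\gamma\in B_m$ is a $V$-core with $|X_1|\geq|Y_1|$. The lowest nonconstant term of $D_K$ is $+t^{jm+m-1}$. By Lemma~\ref{lem:lowest} and \eqref{eq:D}, we get $j'=j$ and $|X_1|=m-1$.

Thus $\gamma$ is $\tau_{m-1}$ times a positive braid. By \eqref{eq:twist}, the matrix $B(\tau_{m-1})$ has only one nonzero row modulo $t^{m-1}$. Hence all minors of $B(\gamma)$ of size at least two are divisible by $t^{m-1}$. The terms with $i\geq2$ in \eqref{eq:D} are then divisible by $t^{2jm+m-1}$, and so by $t^{jm+2m-1}$. Comparing with \eqref{eq:DK} shows that $\gamma$ satisfies \eqref{eq:hyp}.

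Proposition~\ref{prop:count} now gives $c(\gamma)>c(H_m)$. But the two Alexander polynomials have the same degree, so $c(\gamma)=c(H_m)$ by \eqref{eq:genus}. This is a contradiction.

It remains to prove hyperbolicity. Let $\beta=H_m\Delta^{2j}$. The trace of $B(\beta)$ has nonzero terms in the consecutive degrees $jm+m-1$ and $jm+m$. A periodic braid has a central power, so its trace is zero or a monomial. Hence $\beta$ is not periodic.

A reducible braid which closes to a knot is conjugate to a braid made of at least two tubes, each containing $r\geq2$ strands, which are permuted cyclically. The sums of the $f_l$ over the tubes span an invariant submodule. On it, the braid acts by the Burau matrix of the tubes evaluated at $t^r$. The quotient has one summand for each tube, and these summands are permuted without fixed points. So the trace is a Laurent polynomial in $t^r$. Hence $\beta$ is not reducible, and it is pseudo-Anosov.

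Ito proved that if a pseudo-Anosov braid has Dehornoy floor at least $3$ and closes to a knot, then this knot is hyperbolic \cite{Ito}. Since $H_m$ is positive, the Dehornoy floor of $\beta$ is at least $j$. So $K$ is hyperbolic for $j\geq3$.
\end{proof}

\begin{remark}
The links in \cite{dPH} start at braid index $6$, whereas the count in Proposition~\ref{prop:count} uses $m\geq8$. We have not determined the least braid index of a horseshoe knot which is not Lorenz.
\end{remark}

\section{Complete comparison of the Lorenz-like templates}\label{sec:comparison}

Two more examples are needed for the classification. Both are detected by the lowest nonconstant term of $D_K$.

\begin{lemma}\label{lem:torus}
For every $i\geq1$, the torus knot $T(3,3i+1)$ lies in $\K_{2i}$ but not in $\K_3$.
\end{lemma}

\begin{proof}
This knot $K$ is the closure of $P_3\Delta^{2i}\in B_3$, so it lies in $\K_{2i}$. Since $F(P_3)=t$, the lowest nonconstant term of $D_K$ has degree $3i+1$.

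Suppose that $K\in\K_3$. The braid given by Theorem~\ref{thm:T} contains a full twist, so it has three strands. Write it as $H\Delta^{2j}$, with $H=T(x,\pi)\Delta$, $\min x=0$ and $j\geq1$. The weights are not constant, since $\Delta\in B_3$ does not close to a knot. In Proposition~\ref{prop:trace}(a), the set $W_0$ is nonempty and proper, and a subset of $\mathbb Z/3$ has at most one run. So $h_0=1$ and $h_n\leq1$ for all $n$, and the lowest term of $F(H)$ is $t^2$. The lowest nonconstant term of $D_K$ then has degree $3j+2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:02}
The closure of $\sigma_1^3\sigma_2^3\Delta^2\in B_3$ lies in $\K_0$ but not in $\K_2$.
\end{lemma}

\begin{proof}
This knot $K$ is Lorenz by Theorem~\ref{thm:V}. Direct multiplication gives
\[
F(\sigma_1^3\sigma_2^3)=2t^3-t(1-t+t^2)^2,
\]
so the lowest nonconstant term of $D_K$ is $-t^4$. On the other hand, a nontrivial knot in $\K_2$ is the closure of $\gamma\Delta^{2j}$, where $j\geq1$ and $\gamma$ is a $V$-core with $Y_1=\emptyset$. By Lemma~\ref{lem:lowest}, the corresponding term for such a knot has coefficient $+1$.
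\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:inclusions} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is immediate. Assume that (3) fails. We find a knot in $\K_a\setminus\K_b$, using Theorem~\ref{thm:inclusions} throughout.

\emph{Suppose that $a$ is odd and $b$ is even.} Choose $j\geq1$ with $2j+1\geq a$. By Theorem~\ref{thm:knots}, the knot $K_{8,j}$ lies in $\K_a$ but not in $\K_0\supseteq\K_b$.

\emph{Suppose that $a$ is even and $b$ is odd.} If $b\geq3$, choose $i\geq1$ with $2i\geq a$. By Lemma~\ref{lem:torus}, the knot $T(3,3i+1)$ lies in $\K_a$ but not in $\K_3\supseteq\K_b$.

If $b=1$, then $a\in\{0,2\}$, and we use the example from \cite{dPH}. The knot $T(3,4)$ lies in $\K_2\subseteq\K_a$. It is not in $\K_1$, since Holmes and Williams proved that a horseshoe torus knot $T(p,q)$ with $p<q$ satisfies $3p\leq2q$ \cite{HW}.

\emph{Suppose that $a$ and $b$ have the same parity.} Then $b\geq a+2$. For $a=0$, use Lemma~\ref{lem:02}. For $a=1$, the knot $T(3,7)$ lies in $\K_4\subseteq\K_1$ but not in $\K_3\supseteq\K_b$, by Lemma~\ref{lem:torus}.

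For $a\geq2$, let $q$ be the odd member of $\{a,a+1\}$. Then $T(2,q)\in\K_a$ by Theorem~\ref{thm:T}. Every braid $T\Delta^b$ contains a full twist, so a knot of braid index two in $\K_b$ is the closure of $\sigma_1^{q'}$ with $q'\geq b>q$. Hence $T(2,q)\notin\K_b$.
\end{proof}

The spectra with $a\geq0$ consist of closures of positive braids, so none of them contains all knots. Together with Ghrist's theorem for $a<0$, Theorem~\ref{thm:main} therefore determines the inclusions among the knot and link spectra of $L(0,a)$ for all integers $a$.

\end{document}
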